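# A short proof of well-posedness for the stratified Kraichnan flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Khoshnevisan proved existence, uniqueness, dissipation and a probabilistic representation for a passive scalar in a white-in-time random shear flow. We give a short proof. We define the solution by the representation formula and verify the mild equation with one application of the one-dimensional Itô formula. The dissipation estimates then come from bounds on a Gaussian density, and uniqueness from Gronwall's inequality. We need fewer hypotheses and obtain better Hölder exponents.

## 1. The result

### Setting

Let $\rho:\mathbb R\to[0,\infty)$ be continuous and positive definite, with $r:=\rho(0)>0$. Let $V$ be a centered Gaussian noise with covariance $\delta_0(t-s)\rho(x-x')$. We study the Itô–Walsh equation
$$\partial_t\theta=\nu_1\partial_x^2\theta+\nu_2\partial_y^2\theta+V(t,x)\,\partial_y\theta,\qquad \theta(0)=\theta_0,$$
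where $\nu_1>0$ and
$$\kappa:=\nu_2-r/2>0 .$$
The noise is white in time with respect to a filtration $(\mathcal F_t)$ satisfying the usual conditions, and $\theta_0$ is $\mathcal F_0\otimes\mathcal B(\mathbb R^2)$-measurable. This covers every continuous $\theta_0$ that is independent of $V$.

Let $g_v$ be the centered Gaussian density of variance $v$. Put $p_t=g_{2\nu_1t}$ and $q_t=g_{2\nu_2t}$, and let $P_t$ be convolution with $p_t(x)q_t(y)$. Write $\|\cdot\|_k$ for the norm of $L^k(\Omega)$, and set
$$N_k(f)=\sup_x\int\|f(x,y)\|_k\,dy,\qquad N=N_2,\qquad \mathcal L^*=-\partial_t-\nu_1\partial_x^2-\nu_2\partial_y^2 .$$
As $V$ does not depend on the second space variable, the Walsh integral of a field $F(s,a,b)$ is
$$I(F)=\iint\Big(\int F(s,a,b)\,db\Big)V(ds,da).$$

We use the notions of solution of [HK]. Let $u$ be predictable and, for each $t>0$ and $x$, almost surely $C^1$ in $y$. It is a *mild solution* if, for every $t>0$ and $x,y$, almost surely
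$$u(t,x,y)=P_t\theta_0(x,y)+\int_0^t\!\!\int p_{t-s}(x-a)\,\big(q_{t-s}*\partial_yu(s,a,\cdot)\big)(y)\,V(ds,da).\tag{1}$$
It is a *weak solution* if each $u(t)$ is almost surely locally integrable and
$$\int_0^\infty\langle u(t),\mathcal L^*\varphi(t)\rangle\,dt=I(\varphi\,\partial_yu),\qquad \lim_{t\downarrow0}\|\langle u(t)-\theta_0,\psi\rangle\|_2=0.\tag{2}$$
Here $\psi=\psi_1(x)\psi_2(y)$ is any product of Schwartz functions, and $\varphi=\psi_0(t)\psi$ with $\psi_0\in C_c^1(0,\infty)$.

Let $\mathcal U$ be the class of fields $u$ such that
$$\sup_{0<t\le T}\big[N(u(t))+\sqrt t\,N(\partial_yu(t))\big]<\infty\quad\text{for every }T>0.$$

**Theorem.** *Assume $A:=N(\theta_0)<\infty$. Let $B,\bar B$ be independent Brownian motions on an auxiliary probability space, with variances $2\nu_1t$ and $2\kappa t$. Define*
$$\theta(t,x,y)=\mathbf E^{B,\bar B}\,\theta_0\Big(x+B_t,\ y+\bar B_t+\int_0^tV(s,x+B_{t-s})\,ds\Big).\tag{3}$$

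**(a) Existence.** *The field $\theta$ is a mild solution and a weak solution.*

**(b) Dissipation.** *It is smooth in $y$, and for all $n\ge0$ and $t>0$,*
$$\sup_{x,y}\|\partial_y^n\theta(t,x,y)\|_2\le C_nA\,t^{-(n+1)/2},\qquad N(\partial_y^n\theta(t))\le C_nA\,t^{-n/2},$$
*where $C_n$ depends only on $n,\kappa,r$. In particular $\theta\in\mathcal U$.*

**(c) Uniqueness.** *Every mild solution in $\mathcal U$ is a modification of $\theta$. If $u$ is a weak solution with $\sup_{0<t\le T}N(u(t))<\infty$ for all $T$, then $u(t,x,\cdot)=\theta(t,x,\cdot)$ a.s. for almost every $(t,x)$. If $u$ is also continuous in probability, it is a modification of $\theta$.*

**(d) The gradient near time zero.** *Let $\theta_0$ be continuous, let $T>0$, and put $\Delta_hf(x,y)=f(x,y+h)-f(x,y)$. Then*
$$\sup_{0<t\le T}N(\partial_y\theta(t))<\infty\quad\Longleftrightarrow\quad D:=\sup_{h\ne0}|h|^{-1}N(\Delta_h\theta_0)<\infty .$$

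**(e) Regularity.** *If $N_k(\theta_0)<\infty$ for all $k\ge2$, then $\theta$ has a modification that is locally Hölder on $(0,\infty)\times\mathbb R^2$, with every exponent below $1/2$ in $t$ and below $1$ in $(x,y)$.*

### Previous work

Huang and Khoshnevisan proved existence, uniqueness and dissipation [HK, Theorem 2.3], Hölder continuity [HK, Theorem 2.5], and the representation [HK, Theorem 5.8]. I know of no later simplification of their proof.

Following Majda [M], they take a Fourier transform in $y$ and solve the resulting complex parabolic Anderson equations by Picard iteration. To invert the transform, they prove a stochastic Young inequality with explicit constants, and moment bounds for increments in time, space and frequency. They obtain the representation afterwards, by mollifying the noise and using Malliavin duality.

Averaging over characteristics is classical for smooth coefficients [K]. Lototsky and Rozovskii [LR] treat rough isotropic fields and $L^2(\mathbb R^d)$ data by Wiener chaos. For the multiplicative heat equation, integrals of the noise along Brownian paths appear in [BC]. Hu, Nualart and Song [HNS] verify the corresponding Feynman–Kac formula for continuous covariances, using smoothing and Kunita's generalized Itô formula.

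### What is new

The new step is the direct verification of (3) in Section 3. Along any fixed path, the accumulated noise is a real Brownian motion $M$ with the same variance $rs$. Consequently $g_{2\nu_2t-rs}(z+M_s)$ is a martingale. Averaging its Itô expansion over paths gives (1) by the Markov property, as in Kac's classical derivation of Duhamel's formula.

Existence and the representation are thus proved together, without iteration, mollification of the noise, estimates in the frequency variable, or Malliavin calculus. Majda's Fourier modes appear only in the uniqueness proof, one frequency at a time. No result of [HK] is used.

Besides $\kappa>0$, [HK] assumes that $\theta_0$ is continuous, is Hölder in $x$, and has finite weighted norms $N_k$ for all $k$. Parts (a)–(c) need only $N_2(\theta_0)<\infty$. The cases $n=0,1$ of (b) give their dissipation rates
$$\sup_{x,y}\mathrm E|\theta|^2=O(1/t),\qquad \sup_{x,y}\mathrm E|\partial_y\theta|^2=O(1/t^2).$$
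Their uniqueness class is contained in $\mathcal U$. Part (e) removes their Hölder hypotheses on $\rho$ and $\theta_0$, and its exponents are at least as large as theirs.

### Three necessary corrections

Numbering refers to the version of [HK] dated November 28, 2017, and these comments concern that version only. Three of its assertions are false if read literally. The theorem above gives their correct forms and all the other conclusions of [HK, Theorem 2.3].

1. The bound [HK, (2.7)] asserts that $N(\theta(t))+N(\partial_y\theta(t))$ stays bounded as $t\downarrow0$. The first term does, by (b), but the second need not. Take $\theta_0(x,y)=f(y):=y\sin(\pi/y)\mathbf 1_{(0,1]}(y)$, which satisfies all the assumptions of [HK]. Every mild solution $u$ has mean $q_t*f$. Since $f$ has infinite variation, $N(\partial_yu(t))\ge\|(q_t*f)'\|_{L^1}\to\infty$. Part (d) proves the printed bound in exactly the cases where it is true.

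2. Uniqueness of weak solutions requires the initial condition, and in general holds only almost everywhere. For $\theta_0=0$, both $0$ and $\mathbf 1_{\{t=1\}}e^{-y^2}$ are weak solutions. The uniqueness proof in [HK] concerns mild solutions. Part (c) covers both notions.

3. In [HK, Theorem 5.8] the integral of $V$ has a minus sign. The sign must be as in (3): if $V=\sqrt r\,\dot\beta$ for a standard Brownian motion $\beta$ and $\theta_0=f(y)$, Itô's formula gives the solution $(g_{2\kappa t}*f)(y+\sqrt r\,\beta_t)$.

## 2. Standard tools

Let $H$ be the completion of the test functions under the inner product $\iint\phi(a)\psi(a')\rho(a-a')\,da\,da'$. Since $\rho$ is continuous, mollifiers centered at $a$ converge in $H$ to an element $e_a$. The map $a\mapsto e_a$ is continuous, and $\langle e_a,e_{a'}\rangle_H=\rho(a-a')$.

The noise defines a cylindrical Wiener process $W$ on $H$, and Walsh integrals are Itô integrals against $W$ [DQ, Propositions 2.5 and 2.6]:
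$$\iint\Phi(s,a)\,V(ds,da)=\int\Big\langle\int\Phi(s,a)e_a\,da,\ dW_s\Big\rangle_H .\tag{4}$$
As $\|e_a\|_H^2=r$, the Itô isometry and Minkowski's inequality give
$$\Big\|\iint\Phi\,V(ds,da)\Big\|_k^2\le c_k\,r\int\Big(\int\|\Phi(s,a)\|_k\,da\Big)^2ds\tag{5}$$
for $k=2$, with $c_2=1$. The case $k>2$ follows from the Burkholder–Davis–Gundy inequality and is needed only for (e).

We also use the stochastic Fubini theorem [DZ, Theorem 4.33]. Let $\mu$ be $\sigma$-finite, and let $G_z(s)$ be $H$-valued and predictable, jointly with $z$. Integration in $\mu(dz)$ commutes with the Itô integral over $[0,T]$ provided that
$$\int\Big(\mathrm E\int_0^T\|G_z(s)\|_H^2\,ds\Big)^{1/2}\mu(dz)<\infty .$$

## 3. The formula is a mild solution

### The noise along a path

For a deterministic continuous path $\gamma$, set
$$M_s(\gamma)=\int_0^s\langle e_{\gamma(\tau)},dW_\tau\rangle_H .$$
This is the meaning of $\int_0^sV(\tau,\gamma(\tau))\,d\tau$ in (3). It agrees with the definition by mollification, because the mollified integrands converge in $L^2(\mathbb R_+;H)$.

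The integrand is deterministic and has norm $\sqrt r$. Hence **$M(\gamma)$ is a Brownian motion of variance $rs$, independent of $\mathcal F_0$, for every path $\gamma$.** Also, $M_s(\gamma)$ depends only on $\gamma|_{[0,s]}$.

The field $(s,\gamma)\mapsto M_s(\gamma)$ is adapted and $L^2$-continuous on a separable space. We may therefore choose a version that is predictable jointly with $\gamma$: approximate it within $2^{-j}$ in $L^2$ by countable step functions evaluated at left time endpoints, and take the almost sure limit.

Let $\mathbf E_{t,x}$ denote the average over the paths $\gamma(s)=x+B_{(t-s)^+}$. If $0<s<t$ and $F$ depends only on $\gamma|_{[0,s]}$, the Markov property of $B$ at time $t-s$ gives
$$\mathbf E_{t,x}F=\int p_{t-s}(x-a)\,\mathbf E_{s,a}F\,da .\tag{6}$$
For $v>0$ define
$$Z_v(t,x,y)=\mathbf E_{t,x}\int g_v\big(y-b+M_t(\gamma)\big)\,\theta_0(\gamma(0),b)\,db .$$
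Integrating out $\bar B$ in (3) shows that $\theta(t)=Z_{2\kappa t}(t)$.

### Proof of (b)

The integral $\iint|\theta_0(a,b)|(1+a^2)^{-1}da\,db$ has finite mean, and $\gamma(0)$ has density $p_t(x-\cdot)$. So, outside one null set, $\mathbf E_{t,x}\int|\theta_0(\gamma(0),b)|\,db<\infty$ for all $t>0$ and $x$.

It follows that $Z_v$ and $\theta$ are well defined and predictable, and that we may differentiate or convolve in $y$ under the integrals. Bounding $g_v^{(n)}$ by its supremum, we get
$$q_\tau*Z_v=Z_{v+2\nu_2\tau},\qquad \|\partial_y^nZ_v(t,x,y)\|_k\le C_n\,v^{-(n+1)/2}N_k(\theta_0).\tag{7}$$
Taking $v=2\kappa t$ gives the first bound in (b).

For the second, Minkowski's inequality and the independence of $M(\gamma)$ and $\theta_0$ give
$$\|\partial_y^n\theta(t,x,y)\|_2\le\mathbf E_{t,x}\int\big\|g^{(n)}_{2\kappa t}(y-b+M_t(\gamma))\big\|_2\,\|\theta_0(\gamma(0),b)\|_2\,db .$$
By scaling, the first factor equals $t^{-(n+1)/2}K_n((y-b)/\sqrt t)$, where $K_n=\big((g^{(n)}_{2\kappa})^2*g_r\big)^{1/2}$ has Gaussian decay. Integrating in $y$ gives $N(\partial_y^n\theta(t))\le\|K_n\|_{L^1}A\,t^{-n/2}$. ∎

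### Proof of the mild equation

Fix $t>0$. For $0\le s\le t$ put
$$v(s)=2\nu_2t-rs=2\kappa s+2\nu_2(t-s)\ \ge\ 2\kappa t>0 .$$
Fix $\gamma$ and apply Itô's formula to $g_{v(s)}(y-b+M_s)$. Since $\partial_vg_v=\frac12g_v''$ and $d\langle M\rangle_s=r\,ds$, the drift terms cancel:
$$g_{2\kappa t}(y-b+M_t)=q_t(y-b)+\int_0^t g'_{v(s)}(y-b+M_s)\,\langle e_{\gamma(s)},dW_s\rangle_H .$$

Multiply by the $\mathcal F_0$-measurable variable $\theta_0(\gamma(0),b)$, integrate in $b$, and apply $\mathbf E_{t,x}$. Stochastic Fubini applies because $|g'_{v(s)}|\le C/t$ and $\mathbf E_{t,x}\int\|\theta_0(\gamma(0),b)\|_2\,db\le A$.

The left side becomes $\theta(t,x,y)$, and the first term on the right becomes $P_t\theta_0(x,y)$. By (6), and because $\gamma(s)=a$ under $\mathbf E_{s,a}$, the stochastic integrand at time $s$ becomes
$$\mathbf E_{t,x}\Big[e_{\gamma(s)}\int g'_{v(s)}(y-b+M_s)\,\theta_0(\gamma(0),b)\,db\Big]=\int p_{t-s}(x-a)\,\partial_yZ_{v(s)}(s,a,y)\,e_a\,da .$$
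By (4), we have proved
$$\theta(t,x,y)=P_t\theta_0(x,y)+\int_0^t\!\!\int p_{t-s}(x-a)\,\partial_yZ_{2\nu_2t-rs}(s,a,y)\,V(ds,da).\tag{8}$$
Finally, $Z_{v(s)}(s)=q_{t-s}*Z_{2\kappa s}(s)=q_{t-s}*\theta(s)$ by (7). So (8) is the mild equation (1). ∎

## 4. The weak equation and uniqueness

For a deterministic function $\psi$, put $|\psi|_*=\int\sup_y|\psi(x,y)|\,dx$. The semigroup $P_t$ contracts this norm. By Minkowski's inequality and (5),
$$\|\langle f,\psi\rangle\|_2\le N(f)\,|\psi|_*,\qquad \|I(u\varphi)\|_2^2\le r\int_0^\infty N(u(s))^2\,|\varphi(s)|_*^2\,ds .\tag{9}$$

**Lemma.** *Every mild solution $u\in\mathcal U$ is a weak solution.*

*Proof.* Fix $t$ and let
$$F(s,x,y)=\int p_{t-s}(x-a)\,\big\|\big(q_{t-s}*\partial_yu(s,a,\cdot)\big)(y)\big\|_2\,da .$$
The derivative may be placed on either factor of the convolution. Young's inequality therefore gives
$$\|F(s,x,\cdot)\|_{L^2}\le\min\big\{\|q'_{t-s}\|_{L^2}N(u(s)),\ \|q_{t-s}\|_{L^2}N(\partial_yu(s))\big\}\le C_t(t-s)^{-1/4},$$
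where we use the first bound for $s<t/2$ and the second otherwise. By Cauchy–Schwarz in $y$, it follows that $\iint|\psi|\,(\int_0^tF^2ds)^{1/2}dx\,dy<\infty$ for every Schwartz function $\psi$ on $\mathbb R^2$.

We may thus integrate (1) against $\psi$ by stochastic Fubini. After an integration by parts,
$$\langle u(t),\psi\rangle=\langle\theta_0,P_t\psi\rangle-I\big(\mathbf 1_{\{s<t\}}\,u\,P_{t-s}\partial_y\psi\big).\tag{10}$$
By (9), the last term is $O(\sqrt t)$ in $L^2(\Omega)$. Also $|P_t\psi-\psi|_*=O(t)$. This proves the initial condition in (2).

Next take $\psi=\mathcal L^*\varphi(t)$ in (10) and integrate in $t$, with (9) justifying stochastic Fubini. Since $P_{t-s}\mathcal L^*\varphi(t)=-\partial_t[P_{t-s}\varphi(t)]$, we have $\int_s^\infty P_{t-s}\mathcal L^*\varphi(t)\,dt=\varphi(s)$. As $\varphi(0)=0$, we obtain
$$\int_0^\infty\langle u(t),\mathcal L^*\varphi(t)\rangle\,dt=-I(u\,\partial_y\varphi)=I(\varphi\,\partial_yu).\qquad∎$$

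Applied to $\theta$, the lemma completes the proof of (a).

### Proof of (c)

Let $u$ be a weak solution as in (c), and put $w=u-\theta$. For products $\varphi=\psi_0\psi_1\psi_2$ of $C_c^\infty$ functions with $\psi_0$ supported in $(0,\infty)$, equation (2) gives
$$\int_0^\infty\langle w(s),\mathcal L^*\varphi(s)\rangle\,ds=-I(w\,\partial_y\varphi).\tag{11}$$
Three routine approximations enlarge the class of test functions.

- We may allow any $\psi_0\in C_c^\infty(\mathbb R)$. Cutting it off at times $s\le\varepsilon$ creates an extra term of norm at most $C\sup_{s\le\varepsilon}\|\langle w(s),\psi_1\psi_2\rangle\|_2$. This tends to $0$ by the initial condition.
- Sums of products are dense in $C_c^\infty(\mathbb R^3)$. By (9), identity (11) holds on that space.
- By spatial cutoffs, (5) and dominated convergence, (11) holds for every smooth $\varphi(s,a,b)$ that vanishes for large $s$ and whose derivatives of order at most $2$ are $O((1+a^2)^{-1})$ on $\{s\ge0\}$.

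Fix $\xi\in\mathbb R$ and set
$$U(s,a)=\int e^{i\xi b}w(s,a,b)\,db,\qquad m(s)=\operatorname*{ess\,sup}_a\|U(s,a)\|_2^2\le N(w(s))^2 .$$
Let $f$ be a smooth probability density with compact support in $(0,T)\times\mathbb R$, and put
$$\phi(s,a)=\int_0^\infty e^{-\nu_2\xi^2\tau}\,\big(p_\tau*f(s+\tau,\cdot)\big)(a)\,d\tau .$$
Then $\phi\ge0$ and $\int\phi(s,a)\,da\le\mathbf 1_{\{s<T\}}$. The function $\varphi=\phi\,e^{i\xi b}$ is admissible in (11), and $\mathcal L^*\varphi=fe^{i\xi b}$. Therefore (11) and (5) give
$$\Big\|\iint fU\,ds\,da\Big\|_2^2=\xi^2\Big\|\iint\phi\,U\,V(ds,da)\Big\|_2^2\le r\xi^2\int_0^Tm(s)\,ds .$$

Let $f$ shrink to a point $(t,x)$, with $T\downarrow t$. Lebesgue's differentiation theorem and Fatou's lemma give
$$m(t)\le r\xi^2\int_0^tm(s)\,ds\quad\text{for almost every }t.$$
Since $m$ is bounded on bounded intervals, Gronwall's inequality shows that $m=0$ almost everywhere.

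Apply this to all rational $\xi$. The function $w(t,x,\cdot)$ is almost surely integrable and continuous, so $w(t,x,\cdot)=0$ a.s. for almost every $(t,x)$. If $u$ is continuous in probability, this extends to every $(t,x)$, because $\theta$ is $L^2$-continuous by (12) below.

Finally, let $u\in\mathcal U$ be a mild solution. By the lemma it is a weak solution, so $w(s,a,\cdot)=0$ a.s. for almost every $(s,a)$. The right sides of (1) for $u$ and for $\theta$ then coincide. Hence $u(t,x,y)=\theta(t,x,y)$ a.s. at every point. ∎

## 5. Complements

### Proof of (d)

Formula (3) is linear in $\theta_0$ and commutes with translations in $y$. Applying (b) to $\Delta_h\theta_0$ gives $N(\Delta_h\theta(t))\le C_0D|h|$. By Fatou's lemma, $N(\partial_y\theta(t))\le C_0D$ for all $t>0$.

Conversely, suppose $N(\partial_y\theta(t))\le\Lambda$ on $(0,T]$. Let $\eta$ be a compactly supported product mollifier on $\mathbb R^2$. Then $N(\Delta_h(\eta*\theta(t)))\le\Lambda|h|$. First let $t\downarrow0$, using the initial condition in (2). Then shrink $\eta$, using the continuity of $\theta_0$. Fatou's lemma preserves the bound at both steps, so $D\le\Lambda$. ∎

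### Proof of (e)

Fix $0<\varepsilon<T$ and $\lambda\in(0,1)$. Let $\varepsilon\le t\le t'\le T$, and suppose that $\delta:=\sqrt{t'-t}+|x-x'|+|y-y'|\le1$. We claim that, for every $k\ge2$,
$$\|\theta(t',x',y')-\theta(t,x,y)\|_k\le C\,N_k(\theta_0)\,\delta^\lambda .\tag{12}$$

We use (8). Differentiating the heat kernel shows that $P_t\theta_0(x,y)$ is Lipschitz in $L^k(\Omega)$ on $\{t\ge\varepsilon\}$. By (7) and the identity $\partial_vZ_v=\frac12\partial_y^2Z_v$, the factor $\partial_yZ_{2\nu_2t-rs}(s,a,y)$ is bounded and Lipschitz in $(t,y)$ in $L^k(\Omega)$. These bounds are uniform in $s\le t$ and $a$, since $2\nu_2t-rs\ge2\kappa\varepsilon$.

The estimates $\|p_\tau'\|_{L^1}\le C\tau^{-1/2}$ and $\|\partial_\tau p_\tau\|_{L^1}\le C/\tau$ give
$$\|p_{t'-s}(x'-\cdot)-p_{t-s}(x-\cdot)\|_{L^1}\le C\min\{1,\delta/\sqrt{t-s}\}\le C\delta^\lambda(t-s)^{-\lambda/2}.$$
By (5), the squared $L^k$ norm of the increment of the stochastic integral is at most
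$$C\,N_k(\theta_0)^2\Big[(t'-t)+\int_0^t\big(\delta^2+\delta^{2\lambda}(t-s)^{-\lambda}\big)ds\Big]\le C\,N_k(\theta_0)^2\,\delta^{2\lambda}.$$
This proves (12). Kolmogorov's continuity theorem gives (e). ∎

### Hölder bounds down to time zero

Part (e) concerns the open half-space, as does [HK, Theorem 2.5]. Under the hypotheses of that theorem, its exponents also hold up to $t=0$. The coupling argument of [HK] shows this in a few lines.

Assume that, for some $\varpi\in(0,2]$ and $\alpha,\zeta\in(0,1]$, and for all $k\ge2$,
$$r-\rho(z)\le C|z|^\varpi,\qquad \|\theta_0(a,b)-\theta_0(a',b')\|_k\le C_k\big(|a-a'|^\alpha+|b-b'|^\zeta\big).$$
Let $0\le t\le t'\le T$ and $d=\sqrt{t'-t}+|x-x'|\le1$. Use the same $B,\bar B$ in (3) at both points, and call the two paths $\gamma,\gamma'$. All $L^k$ norms of $\gamma'(s)-\gamma(s)$ and of $\bar B_{t'}-\bar B_t$ are $O(d)$. Given $B$, the variable $M_{t'}(\gamma')-M_t(\gamma)$ is centered Gaussian with variance
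$$r(t'-t)+2\int_0^t\big[r-\rho(\gamma'(s)-\gamma(s))\big]ds,$$
so its $L^k$ norms on the product space are $O(d^{\varpi/2})$. As $\theta_0$ is independent of all these variables, Jensen's inequality gives
$$\|\theta(t',x',y')-\theta(t,x,y)\|_k\le C\big(d^{\min(\alpha,\,\zeta\varpi/2)}+|y-y'|^\zeta\big).$$
Kolmogorov's theorem now applies on bounded subsets of $[0,\infty)\times\mathbb R^2$.
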